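\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Zl}{\Z_{(\ell)}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Stck}{\mathrm{Stck}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\tors}{\mathrm{torsion}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sp}{Sp}

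\begin{document}

\title[The Grothendieck ring of stacks is not a $\lambda$-ring]{The Grothendieck ring of stacks\\ is not a $\lambda$-ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric products define a pre-$\lambda$-structure on the localized Grothendieck ring of varieties, on the Grothendieck ring of stacks, and on their dimensional completion. We prove that, over every field, none of these rings is a $\lambda$-ring, even after tensoring with $\Q$. This confirms an expectation of Fedorov, Soibelman and Soibelman. In characteristic zero we show that none of the Adams operations $\psi^n$, $n\geq 2$, is multiplicative, and that no two of them commute. This follows from a complete description of the linear relations among the quotients $X^w/H$, $H\subset \Sigma_w$, which hold for all $X$ in the Grothendieck group of Chow motives with $\ell$-local coefficients: they are the relations among the permutation lattices $\Z_\ell[\Sigma_w/H]$.
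\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{symmetric products} $X^{(n)}=X^n/\Sigma_n$ of a quasi-projective variety $X$ over a field $k$ enter most formulae for motivic classes of moduli spaces. They do so through Kapranov's generating series \cite{Ka}
\begin{equation}\label{zeta}
\sigma_t([X])=\sum_{n\geq 0}\sigma^n([X])\,t^n=\sum_{n\geq 0}[X^{(n)}]\,t^n ,
\end{equation}
whose coefficients lie in the Grothendieck ring of varieties $K_0(\Var_k)$. In positive characteristic we impose, as is customary in this context, the relation $[X]=[Y]$ for every surjective radicial morphism $X\to Y$ (see \cite{RT,Li}). Then $\sigma_t$ extends to a map on $K_0(\Var_k)$ taking sums to products, i.e., to a \emph{pre-$\lambda$-structure}.

Applications usually take place further along the sequence
\begin{equation}\label{rings}
K_0(\Var_k)\longrightarrow \MM_k\longrightarrow K_0(\Stck_k)\longrightarrow \Mh_k .
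\end{equation}
Here $\MM_k$ is obtained by inverting $\LL=[\mathbb{A}^1]$. The Grothendieck ring $K_0(\Stck_k)$ of stacks with affine stabilizers is obtained by also inverting all $\LL^n-1$ (\cite{Ek1}). Finally, $\Mh_k$ is the completion for the filtration by dimension. The pre-$\lambda$-structure extends compatibly to all these rings (\cite{Ek2,FSS,Li}).

Its \emph{Adams operations} are the additive maps $\psi^n$ defined by
\begin{equation}\label{adams}
\sum_{n\geq 1}\psi^n(x)\,t^n=t\frac{d}{dt}\log\sigma_t(x).
\end{equation}
We say that one of the rings (\ref{rings}) is a \emph{$\lambda$-ring} if $\lambda_t=\sigma_{-t}^{-1}$ satisfies Grothendieck's axioms for a special $\lambda$-ring. (The series $\sigma_t$ itself cannot satisfy them, because $\sigma_t(1)\neq 1+t$.) The axioms imply (see \cite{Kn})
\begin{equation}\label{identities}
\psi^n(xy)=\psi^n(x)\psi^n(y)\qquad\text{and}\qquad \psi^a\psi^b(x)=\psi^{ab}(x).
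\end{equation}
The first family of identities is the ghost-component form of the assertion that the series (\ref{zeta}) of $X\times Y$ is the Witt product of the series of $X$ and $Y$.

The identities (\ref{identities}) hold after passing to the usual invariants with rational coefficients. For Betti numbers this is a consequence of Macdonald's formula \cite{Mac}. For rational Chow motives in characteristic zero it follows from the work of del Ba\~no--Navarro Aznar \cite{dBN} and Heinloth \cite{He}; see Ramachandran--Tabuada \cite{RT}. In the other direction, Larsen and Lunts \cite{LL1} proved that $K_0(\Var_\C)$ is not a $\lambda$-ring, and introduced its universal $\lambda$-ring quotient. Their motivic measure sends $\LL$ to zero, so it gives no information on the other three rings in (\ref{rings}).

For these rings the question has practical consequences. In order to apply Mellit's results on Macdonald polynomials, Fedorov, Soibelman and Soibelman state their simplified formulae for moduli of Higgs bundles and connections in the universal $\lambda$-ring quotient of $\Mh_k$. They write that they expect $\Mh_k$ not to be a $\lambda$-ring \cite[Introduction]{FSS}. Li \cite{Li} uses the same quotient in positive characteristic, and records that it is not known whether the map from $\Mh_k$ to this quotient is injective. We settle the question.

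\begin{theorem}\label{main1}
Let $k$ be any field. None of the rings $\MM_k$, $K_0(\Stck_k)$ and $\Mh_k$ is a $\lambda$-ring. For each of them, the kernel of the map to the universal $\lambda$-ring quotient contains an element of infinite additive order.
\end{theorem}

Theorem \ref{main1} follows from explicit examples. For an odd integer $g\geq 3$, let $C_g$ be the smooth projective curve of genus $g$ over $\Q$ with affine equation
\[
y^2=x^{2g+1}-x-1 .
\]

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(a)] Let $k$ have characteristic zero, let $n,a,b\geq 2$, and put $c=[C_g]$. The following elements have infinite additive order in $\Mh_k$:
\begin{align*}
&\psi^n(c^2)-\psi^n(c)^2, &&\text{if } g\geq 2n;\\
&\psi^a\psi^b(c)-\psi^{ab}(c), &&\text{if } g\geq ab;\\
&\psi^a\psi^b(c)-\psi^b\psi^a(c), &&\text{if } g\geq ab \text{ and } a\neq b .
\end{align*}
\item[(b)] Let $k$ have characteristic $p>0$. Let $E$ be an ordinary elliptic curve over $\F_p$, and let $\ell$ be a prime modulo which the characteristic polynomial of its Frobenius is irreducible. Then $\psi^\ell([E]^2)-\psi^\ell([E])^2$ has infinite additive order in $\Mh_k$.
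\end{enumerate}
\end{theorem}

Every $\F_p$ carries an ordinary elliptic curve (\cite{Wa}), and each such curve admits infinitely many primes $\ell$ as in (b). The first case of (a), $n=2$, says that for $C=C_5$ one has
\begin{equation}\label{smallest}
[(C\times C)^{(2)}]\neq [C^{(2)}]^2+\bigl([C]^2-[C^{(2)}]\bigr)^2\qquad\text{in } \Mh_k\otimes\Q .
\end{equation}
Thus the decomposition of the symmetric square of a tensor product does not lift to motivic classes.

Part (a) is a special case of a result on arbitrary \emph{permutation products} $X^w/H$. For a finite $\Sigma_w$-set $A$ put
\[
A(X)=(A\times X^w)/\Sigma_w ,
\]
so that $(\Sigma_w/H)(X)=X^w/H$. For an element $\beta=[A]-[B]$ of the Burnside group $B(\Sigma_w)$, put $\beta(X)=[A(X)]-[B(X)]\in K_0(\Var_k)$. The \emph{mark} of $\beta$ at a subgroup $K\subset\Sigma_w$ is $|A^K|-|B^K|$. A finite group is \emph{$\ell$-hypoelementary} if it has a normal Sylow $\ell$-subgroup with cyclic quotient. We write
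\[
\mu_\ell:\MM_k\longrightarrow K_0(\Chow(k,\Zl))
\]
for the motivic Euler characteristic with $\ell$-local coefficients, recalled in the Appendix.

\begin{theorem}\label{main3}
Let $k$ have characteristic zero, let $\ell$ be a prime, and let $\beta\in B(\Sigma_w)$ with $w\geq 1$. Fix an odd integer $g\geq\max(w,3)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the mark of $\beta$ at every $\ell$-hypoelementary subgroup of $\Sigma_w$ is zero;
\item[(ii)] $\mu_\ell(\beta(X))=0$ for every quasi-projective $k$-variety $X$;
\item[(iii)] $\mu_\ell(\beta(C_g))$ has finite order.
\end{enumerate}
Moreover, if $\beta(C_g)$ has finite order in $\Mh_k$, then these conditions hold.
\end{theorem}

We do not claim that (i) implies a relation in $\Mh_k$. For Chow motives, however, the theorem tells us exactly which primes are responsible for each failure. In the next statement the operations are computed in $K_0(\Var_k)$, and $\mu_\ell$ is applied afterwards.

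\begin{cor}\label{cor-local}
Let $k$ have characteristic zero and let $n,a,b\geq 2$.
\begin{enumerate}
\item[(a)] $\mu_\ell\bigl(\psi^n([X]^2)-\psi^n([X])^2\bigr)=0$ for all $X$ if and only if $\ell\nmid n$.
\item[(b)] $\mu_\ell\bigl(\psi^a\psi^b([X])-\psi^{ab}([X])\bigr)=0$ for all $X$ if and only if $\ell\nmid a$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-ideal}
In characteristic zero, the kernel of the map from $\MM_k$ to its universal $\lambda$-ring quotient is not a finitely generated ideal.
\end{cor}

The proof of Theorem \ref{main3}, given in Section \ref{sec-lattices}, starts from the $\Sigma_w$-equivariant K\"unneth decomposition of $H^w(C_g^w)$. The traceless tensors in $H^1(C_g)^{\otimes w}$ form a Hodge lattice $T$ whose endomorphism ring is the group ring of $\Sigma_w$. Morphisms out of $T$ define an invariant of motivic classes with values in $\Sigma_w$-lattices, and its value on $C_g^w/H$ is the permutation lattice of $\Sigma_w/H$. In Section \ref{sec-adams} we compute the marks of iterated Adams operations by counting systems of blocks, and deduce Theorem \ref{main2}(a) and the corollaries. Section \ref{sec-p} proves Theorem \ref{main2}(b), using the discriminant of the cup product in place of the action of $\Sigma_w$.

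Several ingredients have precedents. Ekedahl \cite{Ek1,Ek2} introduced invariants of $\Mh_k$ built from integral cohomology and Grothendieck groups of direct sums, and Efimov \cite{Ef} applied integral Hodge structures to $\MM_\C$. The closest earlier result on symmetric products after inverting $\LL$ is the theorem of Larsen and Lunts \cite{LL2} that (\ref{zeta}) is irrational in $\MM_\Q[[t]]$ for a K3 surface; it relies on Galois representations of $\Q$. Siebeneicher \cite{Si} studied the failure of the $\lambda$-ring axioms for symmetric powers of finite $G$-sets. The implication (i)$\Rightarrow$(ii) uses the principle behind integral Gassmann equivalence, as in Prasad \cite{Pr} and Arapura--Katz--McReynolds--Solapurkar \cite{AKMS}. The parametrization of operations by $\Sigma_w$-objects goes back to Atiyah \cite{At}, and we use it in the language of Joyal's species \cite{Jo}.

\section{Permutation products and permutation lattices}\label{sec-lattices}

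\subsection{Additive invariants of finite quotients}
In this subsection $k$ is algebraically closed and $\ell\neq\operatorname{char}k$. We use cohomological Chow motives. Thus, for connected smooth projective $Y$ and $Z$, a morphism $h(Y)\to h(Z)$ is a class in $CH^{\dim Y}(Y\times Z)\otimes\Zl$, and $H^j(h(Z)(i))=H^{j+2i}(Z)(i)$. Cohomology is $\ell$-adic, or Betti if $k=\C$. For a functor $F$ on motives we abbreviate $F(h(Z))$ to $F(Z)$.

Over any field, let $\MM_k^{<0}$ be the subgroup of $\MM_k$ generated by the classes $[X]\LL^{-i}$ with $\dim X<i$. It is a step of the filtration by dimension, so it contains the kernel of $\MM_k\to\Mh_k$.

\begin{lemma}\label{lem-fil}
Let $\varphi$ be a group homomorphism defined on $K_0(\Chow(k,\Zl))$. Suppose that there is $j\geq 0$ such that $\varphi([M])=0$ whenever $H^j(M)=0$. Then $\varphi\circ\mu_\ell$ vanishes on $\MM_k^{<0}$.
\end{lemma}

\begin{proof}
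Let $\dim X<i$. By Proposition \ref{prop-measure}(b), $\mu_\ell([X]\LL^{-i})$ is an integral combination of classes of direct summands of motives $h(Z)(i)$ with $\dim Z<i$. For these we have $H^{j+2i}(Z)=0$.
\end{proof}

The next lemma is a standard computation with birational correspondences (compare \cite{KS}).

\begin{lemma}\label{lem-quot}
Let $F$ be an additive functor from $\Chow(k,\Zl)$ to torsion-free abelian groups which vanishes on the motives of smooth projective varieties of dimension $<d$. Let a finite group $H$ act faithfully on a connected smooth projective variety $Y$ of dimension $d$. Let $Z$ be a smooth projective variety birational to $Y/H$. Denote by $f^*:F(Z)\to F(Y)$ and $f_*:F(Y)\to F(Z)$ the maps given by the closure of the graph of $f:Y\dashrightarrow Z$. Then
\begin{equation}\label{transfer}
f_*f^*=|H|,\qquad f^*f_*=\sum_{s\in H}s^*,\qquad s^*f^*=f^*\quad (s\in H).
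\end{equation}
In particular, $f^*$ is injective and
\begin{equation}\label{sandwich}
\Bigl(\sum_{s\in H}s^*\Bigr)F(Y)\ \subset\ f^*F(Z)\ \subset\ F(Y)^H .
\end{equation}
\end{lemma}

\begin{proof}
Choose a common dense open subset $U$ of $Z$ and $Y/H$ whose preimage $U'\subset Y$ is an $H$-torsor over $U$. The closure of the graph of $f$ meets both $Y\times U$ and $U'\times Z$ in the graph of $U'\to U$. Hence each identity in (\ref{transfer}) holds for correspondences, once the source variety is restricted to $U$ or $U'$. By the localization sequence, the difference of the two sides is a combination of subvarieties $\Gamma$ of (source)$\times$(target) whose projection $D$ to the source has dimension $<d$.

For such a $\Gamma$, choose a smooth projective alteration $\widetilde D\to D$ (\cite{dJ}), and a subvariety of $\widetilde D\times$(target) which is generically finite over $\Gamma$. This factors a nonzero multiple of $\Gamma$ through $h(\widetilde D)$. Since $F(\widetilde D)=0$ and $F$ has torsion-free values, $\Gamma$ acts by zero. This proves (\ref{transfer}), and the remaining assertions follow.
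\end{proof}

\subsection{Traceless tensors}
Now let $k=\C$ and $C=C_g$, with $g\geq\max(w,3)$ odd. The polynomial $x^{2g+1}-x-1$ has Galois group $\Sigma_{2g+1}$ over $\Q$ (\cite{Os}). By Zarhin's theorem \cite{Za}, the Jacobian of $C$ therefore has endomorphism ring $\Z$. An abelian variety of odd dimension $g$ with endomorphism ring $\Z$ has Hodge group $\Sp_{2g}$ (\cite[Thm.~1]{Ri}). This is the only property of $C$ that we use.

Put $V=H^1(C,\Zl)$, with its unimodular alternating form. Let $T\subset V^{\otimes w}$ be the intersection of the kernels of the contractions $V^{\otimes w}\to V^{\otimes (w-2)}(-1)$. The K\"unneth formula gives an inclusion of Hodge lattices
\[
\iota:T\hookrightarrow H^w(C^w,\Zl)
\]
with torsion-free cokernel. We let $\Sigma_w$ act on $T$ through its action on $C^w$. This is the permutation of tensor factors multiplied by the sign character. The subscript $\mathrm{HS}$ refers to morphisms of Hodge structures.

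\begin{lemma}\label{lem-T}
\begin{enumerate}
\item[(a)] The map $\Zl[\Sigma_w]\to\End_{\mathrm{HS}}(T)$ is an isomorphism.
\item[(b)] There is no nonzero morphism from $T$ to a torsion-free Hodge structure of weight $w$ whose $(w,0)$-part is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphisms of the Hodge structure $T_\Q$ are the linear maps commuting with $\Sp(V_\Q)$. Since $T_\Q$ is a direct summand of $V_\Q^{\otimes w}$, they extend to $V_\Q^{\otimes w}$. By the first fundamental theorem for the symplectic group (\cite{We}), $\End_{\Sp}(V_\Q^{\otimes w})$ is spanned by permutations and by maps which factor through a contraction. The latter vanish on $T_\Q$. So $\Q[\Sigma_w]\to\End_{\mathrm{HS}}(T_\Q)$ is onto.

As $g\geq w$, we can choose pairwise orthogonal vectors $e_1,\dots,e_w$ forming part of a basis of $V$. The tensor $e=e_1\otimes\dots\otimes e_w$ lies in $T$, and its $w!$ translates form part of a basis of $V^{\otimes w}$. Hence an element $r\in\Q[\Sigma_w]$ with $re=0$ is zero, and an element with $re\in T$ lies in $\Zl[\Sigma_w]$. This proves (a).

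Since $T_\Q$ is semisimple, any nonzero quotient of it is isomorphic to $\varepsilon T_\Q$ for a nonzero idempotent $\varepsilon\in\Q[\Sigma_w]$. The space $V^{1,0}$ is isotropic of dimension $g\geq w$. Thus $(V^{1,0})^{\otimes w}$ is contained in $T_\C$, and $\Q[\Sigma_w]$ acts faithfully on it. So $\varepsilon T_\Q$ has a nonzero $(w,0)$-part, which gives (b).
\end{proof}

For a Chow motive $M$ over $\C$ define
\[
F(M)=\Hom_{\mathrm{HS}}\bigl(T,\,H^w(M,\Zl)/\tors\bigr).
\]
This is an additive functor to $\Zl[\Sigma_w]$-lattices, where $s\in\Sigma_w$ acts by $u\mapsto u\circ s^{-1}$. Let $G_\ell(\Sigma_w)$ be the Grothendieck group of $\Z_\ell[\Sigma_w]$-lattices with respect to direct sums. By the Krull--Schmidt theorem (\cite[\S 30]{CR}), it is free abelian on the indecomposable lattices. Composing $\mu_\ell$ with $[M]\mapsto[F(M)\otimes\Z_\ell]$ gives a homomorphism
\[
\Phi:\MM_\C\longrightarrow G_\ell(\Sigma_w).
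\]

\begin{prop}\label{prop-Phi}
The homomorphism $\Phi$ vanishes on $\MM_\C^{<0}$, and $\Phi([A(C)])=[\Z_\ell[A]]$ for every finite $\Sigma_w$-set $A$.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lem-fil}. For the second we may assume $A=\Sigma_w/H$. By Lemma \ref{lem-T}(b), $F$ vanishes on the motives of smooth projective varieties of dimension $<w$. By Proposition \ref{prop-measure}(b), $\Phi$ then vanishes on the classes of all varieties of dimension $<w$. Hence $\Phi([C^w/H])=[F(Z)\otimes\Z_\ell]$ for any smooth projective model $Z$ of $C^w/H$.

The cokernel of $\iota$ is torsion-free and has no $(w,0)$-part. Lemma \ref{lem-T} therefore shows that
\[
\Zl[\Sigma_w]\longrightarrow F(C^w),\qquad r\mapsto \iota\circ r,
\]
is an isomorphism. Under it, the geometric action of $\Sigma_w$ on $C^w$ becomes left multiplication, and the action through $T$ becomes right multiplication by inverses. In particular, $F(C^w)$ is a free module for the geometric action of $H$. Every invariant element is thus a norm, and the two outer groups in (\ref{sandwich}) coincide. The map $f^*$ commutes with the action through $T$, so
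\[
F(Z)\simeq F(C^w)^H\simeq\Zl[\Sigma_w/H]
\]
as $\Sigma_w$-lattices.
\end{proof}

\subsection{Relations among permutation products}
We use Conlon's theorem (\cite{Co}, see also \cite[\S 81]{CR}). For finite sets $A,B$ with an action of a finite group $G$, it states that $\Z_\ell[A]\simeq\Z_\ell[B]$ if and only if $|A^K|=|B^K|$ for all $\ell$-hypoelementary subgroups $K\subset G$. We also use that two $\Zl[G]$-lattices are isomorphic if their $\ell$-adic completions are (\cite[\S 30]{CR}).

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\beta=[A]-[B]$. Clearly (ii) implies (iii).

Suppose that (iii) holds, or that $\beta(C_g)$ has finite order in $\Mh_k$. Then for some $N>0$ either $N\mu_\ell(\beta(C_g))=0$ or $N\beta(C_g)\in\MM_k^{<0}$. Either relation involves finitely many varieties, morphisms and cycles. It therefore holds over a finitely generated subfield of $k$, and after embedding this subfield it holds over $\C$. In both cases Proposition \ref{prop-Phi} gives $N([\Z_\ell[A]]-[\Z_\ell[B]])=0$. By the Krull--Schmidt theorem $\Z_\ell[A]\simeq\Z_\ell[B]$, and Conlon's theorem gives (i).

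Conversely, assume (i), so that $\Zl[A]\simeq\Zl[B]$. For a subgroup $J\subset\Sigma_w$, let $U_J\subset X^w$ be the reduced locally closed subvariety of points with stabilizer exactly $J$. The group $W_J=N_{\Sigma_w}(J)/J$ acts freely on $U_J$. In characteristic zero, finite quotients commute with passage to invariant subvarieties. Hence
\[
[A(X)]=\sum_J\bigl[((J\backslash A)\times U_J)/W_J\bigr],
\]
where $J$ runs over representatives of the conjugacy classes of subgroups. The same formula holds for $B$. The $W_J$-module $\Zl[J\backslash A]$ is the module of $J$-coinvariants of $\Zl[A]$, so it is isomorphic to $\Zl[J\backslash B]$. Now stratify $U_J$ by smooth equidimensional $W_J$-invariant subvarieties, and apply Proposition \ref{prop-measure}(c) to each of them. This gives (ii).
\end{proof}

\section{Adams operations and systems of blocks}\label{sec-adams}

In this section $k$ has characteristic zero. Put $\BB=\bigoplus_{w\geq 0}B(\Sigma_w)$. For a $\Sigma_v$-set $A$ and a $\Sigma_w$-set $B$, define
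\[
A\cdot B=\Ind_{\Sigma_v\times\Sigma_w}^{\Sigma_{v+w}}(A\times B),\qquad
\sigma^nB=\Ind_{\Sigma_w\wr\Sigma_n}^{\Sigma_{nw}}(B^n)\quad (w\geq 1).
\]
The product makes $\BB$ a commutative ring. Since $\sigma_t=\sum\sigma^nt^n$ takes disjoint unions to products, it extends to $B(\Sigma_w)$ for $w\geq 1$. Formula (\ref{adams}) then defines additive maps $\psi^n:B(\Sigma_w)\to B(\Sigma_{nw})$.

We have $(A\cdot B)(X)=A(X)\times B(X)$ and $(\sigma^nB)(X)=B(X)^{(n)}$. So evaluation at $X$ is a ring homomorphism $\BB\to K_0(\Var_k)$, and
\begin{equation}\label{eval}
(\psi^n\beta)(X)=\psi^n(\beta(X)).
\end{equation}
Let $\xi\in B(\Sigma_1)$ be the class of a point, so that $\xi(X)=[X]$.

For a finite set $\Omega$ and a $\Sigma_w$-set $A$, let
\[
A[\Omega]=\mathrm{Bij}(\{1,\dots,w\},\Omega)\times_{\Sigma_w}A .
\]
This set is empty unless $|\Omega|=w$. An element of $(A\cdot B)[\Omega]$ is an ordered decomposition $\Omega=\Omega_1\sqcup\Omega_2$, together with elements of $A[\Omega_1]$ and $B[\Omega_2]$. An element of $(\sigma^nA)[\Omega]$ is a partition of $\Omega$ into $n$ blocks, together with an element of $A[\Delta]$ for each block $\Delta$.

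If a finite group $K$ acts on $\Omega$, put $m_A(K,\Omega)=|A[\Omega]^K|$, and extend this additively to $\BB$. For $\beta\in B(\Sigma_w)$ and $|\Omega|=w$, the number $m_\beta(K,\Omega)$ is the mark of $\beta$ at the image of $K$ in $\Sigma_w$.

\begin{prop}\label{prop-marks}
For $\beta\in B(\Sigma_w)$ with $w\geq 1$, we have
\begin{equation}\label{marks}
m_{\psi^n\beta}(K,\Omega)=n\sum_{\PP}m_\beta(K_\Delta,\Delta).
\end{equation}
Here $\PP$ runs over the partitions of $\Omega$ into $n$ blocks which are permuted transitively by $K$. In each term $\Delta$ is any block of $\PP$, and $K_\Delta$ is its stabilizer.
\end{prop}

\begin{proof}
Both sides are additive in $\beta$, so we may assume $\beta=[A]$. Let $I$ be the set of $K$-orbits in $\Omega$. For $J\subset I$, let $\Omega_J$ be the union of the orbits in $J$, and put $z^J=\prod_{i\in J}z_i$. The description of products above shows that
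\[
\rho:\BB\to\Q[z_i:i\in I]/(z_i^2:i\in I),\qquad \rho(\gamma)=\sum_{J\subset I}m_\gamma(K,\Omega_J)\,z^J,
\]
is a ring homomorphism. For $J\neq\emptyset$ put $c_J(t)=\sum_{\PP}m_A(K_\Delta,\Delta)\,t^{|\PP|}$, where $\PP$ runs over all partitions of $\Omega_J$ whose blocks are permuted transitively.

Given a $K$-fixed element of $(\sigma^nA)[\Omega_J]$, group its blocks into $K$-orbits. This gives a partition of $J$. For each part $J'$ it also gives a partition of $\Omega_{J'}$ with transitively permuted blocks, and a $K_\Delta$-fixed element of $A[\Delta]$ for one chosen block $\Delta$. These data determine the fixed element, and they can be prescribed freely. Therefore
\[
\rho(\sigma_tA)=\exp\Bigl(\sum_{J\neq\emptyset}c_J(t)\,z^J\Bigr).
\]
Apply $t\frac{d}{dt}\log$ and take the coefficient of $t^nz^I$.
\end{proof}

In particular, $m_{\psi^n\xi}(K,\Omega)$ equals $n$ if $\Omega$ is transitive of size $n$, and is zero otherwise. We shall use twice the following observation.

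\begin{lemma}\label{lem-index}
Let $K$ be $\ell$-hypoelementary, and let $a$ be prime to $\ell$. Then $K$ has at most one subgroup of index $a$, and such a subgroup is normal. If $a$ divides the index of a subgroup $J$, then a subgroup of index $a$ exists and contains $J$.
\end{lemma}

\begin{proof}
Let $P$ be the normal Sylow $\ell$-subgroup. A subgroup of index $a$ contains $P$, and $K/P$ is cyclic. The last assertion holds because $[K:JP]$ is the prime-to-$\ell$ part of $[K:J]$.
\end{proof}

\begin{prop}\label{prop-mult}
The marks of $\psi^n(\xi^2)-(\psi^n\xi)^2\in B(\Sigma_{2n})$ vanish at all $\ell$-hypoelementary subgroups if and only if $\ell\nmid n$.
\end{prop}

\begin{proof}
Let $|\Omega|=2n$. For $|\Delta|=2$, the number $m_{\xi^2}(K_\Delta,\Delta)$ is $2$ if $K_\Delta$ fixes $\Delta$ pointwise, and is zero otherwise. So a partition contributes to (\ref{marks}) for $\beta=\xi^2$ exactly when $\Omega$ has two orbits and the partition is the graph of a $K$-isomorphism between them. It follows that the marks of both $\psi^n(\xi^2)$ and $(\psi^n\xi)^2$ vanish unless $\Omega$ has two orbits $\Omega_1,\Omega_2$ of size $n$. In that case
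\[
m_{\psi^n(\xi^2)}(K,\Omega)=2n\,|\Iso_K(\Omega_1,\Omega_2)|,\qquad m_{(\psi^n\xi)^2}(K,\Omega)=2n^2 .
\]

Suppose $\ell\nmid n$ and $K$ is $\ell$-hypoelementary. By Lemma \ref{lem-index}, both orbits are the quotient of $K$ by the same normal subgroup. There are then $n$ isomorphisms, and the marks agree.

Suppose $n=\ell^sr$ with $s\geq 1$ and $\ell\nmid r$. Let $K=(\Z/\ell^s)^2\times\Z/r$ act on two copies of $\Z/\ell^s\times\Z/r$ through its two projections. The two orbits have different kernels, so they are not isomorphic, and the marks differ.
\end{proof}

\begin{prop}\label{prop-comp}
Let $a,b\geq 2$, and let $v_\ell$ denote the $\ell$-adic valuation.
\begin{enumerate}
\item[(a)] The marks of $\psi^a\psi^b\xi-\psi^{ab}\xi\in B(\Sigma_{ab})$ vanish at all $\ell$-hypoelementary subgroups if and only if $\ell\nmid a$.
\item[(b)] If $v_\ell(a)>v_\ell(b)$, then $\psi^a\psi^b\xi-\psi^b\psi^a\xi$ has a nonzero mark at some $\ell$-hypoelementary subgroup.
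\end{enumerate}
\end{prop}

\begin{proof}
Let $|\Omega|=ab$. By (\ref{marks}), all the marks in question vanish unless $K$ is transitive on $\Omega$, so assume that it is. Let $N_d$ be the number of $K$-invariant partitions of $\Omega$ into blocks of size $d$. Equivalently, $N_d$ is the number of subgroups of $K$ containing a fixed point stabilizer with index $d$. Formula (\ref{marks}) gives
\[
m_{\psi^a\psi^b\xi}(K,\Omega)=ab\,N_b,\qquad m_{\psi^b\psi^a\xi}(K,\Omega)=ab\,N_a,\qquad m_{\psi^{ab}\xi}(K,\Omega)=ab .
\]
If $K$ is $\ell$-hypoelementary and $\ell\nmid a$, then $N_b=1$ by Lemma \ref{lem-index}.

Now put $i=v_\ell(a)$ and $j=v_\ell(b)$, write $ab=\ell^{i+j}r$, and assume $i\geq 1$. It suffices to find a transitive $\ell$-hypoelementary group with $N_b\neq 1$, and with $N_a=1$ if $i>j$.

We use wreath products $Q\wr R$ of two abelian groups, acting on $Q\times R$. Call the sets $Q\times\{y\}$ fibres. A block of an invariant partition either lies in a fibre, and is then a coset of a subgroup of $Q$, or is a union of fibres. Indeed, suppose a block meets at least two fibres. The copy of $Q$ acting on any one fibre fixes a point of the block, hence preserves the block. So the block contains each fibre that it meets.

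If $j=0$, take $K=(\Z/\ell^i)\wr(\Z/r)$. Every block with more than one element has size divisible by $\ell$, so $N_b=0$. As $\ell\nmid b$, Lemma \ref{lem-index} gives $N_a=1$.

If $j\geq 1$, take $Q=(\Z/\ell)^{j+1}$ and $P=Q\wr(\Z/\ell^{i-1})$, and let $K=P\times\Z/r$ act on $(Q\times\Z/\ell^{i-1})\times\Z/r$. Every subgroup of $K$ is the product of a subgroup of $P$ and a subgroup of $\Z/r$. Hence $N_b$ and $N_a$ count the invariant partitions for $P$ with blocks of size $\ell^j$ and $\ell^i$, respectively. The former correspond to the subgroups of index $\ell$ in $Q$, so $N_b=1+\ell+\dots+\ell^j>1$. If $i>j$, the blocks of the latter are unions of fibres, and they correspond to a subgroup of given order in a cyclic group. So $N_a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(a) and Corollary \ref{cor-local}]
By (\ref{eval}), each element in these statements is the value at $C_g$, or at $X$, of an element considered in Propositions \ref{prop-mult} and \ref{prop-comp}. Corollary \ref{cor-local} follows from the equivalence of (i) and (ii) in Theorem \ref{main3}.

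For the three elements in Theorem \ref{main2}(a), choose respectively a prime $\ell$ dividing $n$, a prime $\ell$ dividing $a$, and a prime $\ell$ with $v_\ell(a)\neq v_\ell(b)$. In the last case we may interchange $a$ and $b$ to arrange $v_\ell(a)>v_\ell(b)$. Then condition (i) fails, and the last assertion of Theorem \ref{main3} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ideal}]
Let $I$ be the kernel in question. The map $\MM_k\to K_0(\Chow(k,\Q))$ is a homomorphism of pre-$\lambda$-rings to a $\lambda$-ring (\cite{dBN,He}), so it kills $I$. Write an element $x\in I$ as $([Y]-[Y'])\LL^{-i}$, with $Y$ and $Y'$ smooth projective. Then $h(Y)\oplus N\simeq h(Y')\oplus N$ with rational coefficients, for some motive $N$. After enlarging $N$ we may assume that it is a finite sum of motives $h(Z)(j)$.

This isomorphism and its inverse exist after inverting a single integer. So $\mu_\ell(x)=0$ for almost all $\ell$. If $I$ were finitely generated, the ring homomorphism $\mu_\ell$ would kill $I$ for almost all $\ell$. This contradicts Corollary \ref{cor-local}(a) with $n=\ell$.
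\end{proof}

\begin{remark}
The positive halves of Corollary \ref{cor-local} parallel the behaviour of Adams operations of degree prime to $\ell$ on Green rings of modular representations, see \cite{Br}. The inequality (\ref{smallest}) comes from the Brauer relation of the Klein four-group $\langle(12),(34)\rangle\subset\Sigma_4$, which holds for permutation modules over $\Q$ and fails over $\Z_2$.
\end{remark}

\section{Fields of positive characteristic}\label{sec-p}

We now prove Theorem \ref{main2}(b). Extension of scalars respects the filtration by dimension, so we may assume that $k$ is algebraically closed, of characteristic $p$.

Let $\pi,\bar\pi$ be the Frobenius eigenvalues of $E$, with $\pi\bar\pi=p$. Since $E$ is ordinary, $\pi$ is a unit at one prime of $\Q(\pi)$ above $p$, and $\bar\pi$ is not a unit there. In particular, $\pi/\bar\pi$ is not a root of unity. The assumption on $\ell$ implies that $\ell\neq p$, and that $\OO=\Z_\ell[\pi]$ is the unramified quadratic extension of $\Z_\ell$. We denote its valuation by $v$, with $v(\ell)=1$, and its conjugation by a bar. Let
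\[
\chi:\mathrm{Aut}(k)\to\mathrm{Gal}(\overline{\F}_p/\F_p)\to\OO^\times
\]
be the character which sends the geometric Frobenius to $\pi^{2\ell}$.

For $M\in\Chow(k,\Zl)$ put
\[
\Lambda(M)=\bigl(H^{2\ell}(M,\Z_\ell)/\tors\bigr)\otimes_{\Z_\ell}\OO .
\]
A model of $M$ over a finitely generated subfield $k_0$ gives an action of $\mathrm{Aut}(k/k_0)$ on $\Lambda(M)$. Any morphism of motives becomes equivariant after enlarging $k_0$. Let $\Lambda(M)^\chi$ be the submodule of vectors on which $\mathrm{Aut}(k/k_0)$ acts through $\chi$ for $k_0$ large enough, and use the same notation for other characters and for the dual module. Consider the evaluation map
\[
\Lambda(M)^\chi\longrightarrow\Hom_\OO\bigl((\Lambda(M)^\vee)^{\chi^{-1}},\OO\bigr).
\]
Let $\delta(M)$ be the length of the torsion submodule of its cokernel. This number is additive in direct sums. Composing with $\mu_\ell$, we obtain a homomorphism
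\[
\delta:\MM_k\to\Z .
\]
It vanishes on $\MM_k^{<0}$ by Lemma \ref{lem-fil}.

\begin{lemma}\label{lem-small}
If $Z$ is smooth projective of dimension $d<2\ell$, then $\Lambda(Z)^\chi=0$. Consequently, $\delta$ takes equal values on birational varieties of dimension $2\ell$.
\end{lemma}

\begin{proof}
Suppose $\Lambda(Z)^\chi\neq 0$. Spread $Z$ out to a smooth projective family over an $\F_p$-variety with function field $k_0$, for $k_0$ large enough, and specialize at a closed point of degree $r$. Then $\pi^{2\ell r}$ is a Frobenius eigenvalue on $H^{2\ell}$ of the fibre. By hard Lefschetz and integrality (\cite{De}), every such eigenvalue is $p^{r(2\ell-d)}$ times an algebraic integer. This is impossible, since $\pi$ is a unit at a prime above $p$. By Proposition \ref{prop-measure}(b), $\delta$ therefore vanishes on all varieties of dimension $<2\ell$, which gives the second assertion.
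\end{proof}

Put $S=E\times E$.

\begin{prop}\label{prop-delta}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of $\ell$. Then $\delta\bigl(\prod_i[S^{(\lambda_i)}]\bigr)$ equals $1$ if $\lambda=(\ell)$, and $0$ otherwise.
\end{prop}

\begin{proof}
As $\pi-\bar\pi$ is a unit of $\OO$, we have $H^1(E,\Z_\ell)\otimes\OO=\OO e\oplus\OO\bar e$, where $e$ has Frobenius eigenvalue $\pi$. Let $Y=S^\ell=E^{2\ell}$ and $\alpha=e^{\otimes 2\ell}\in\Lambda(Y)$. The K\"unneth basis of $\Lambda(Y)$ consists of eigenvectors with eigenvalues $\pi^i\bar\pi^j$, $i+j=2\ell$, and only $\alpha$ has $j=0$. Since $\pi/\bar\pi$ is not a root of unity, $\Lambda(Y)^\chi=\OO\alpha$. The cup product $\langle\alpha,\bar\alpha\rangle$ is a unit. Moreover, $\alpha$ is invariant under permutations of the factors $S$, because $e\otimes e$ has even degree.

Let $H=\prod_i\Sigma_{\lambda_i}$, of order $m=\prod_i\lambda_i!$. Let $Z$ be the product of the Hilbert schemes of $\lambda_i$ points on $S$. It is smooth, projective and birational to $Y/H=\prod_iS^{(\lambda_i)}$ (\cite{Fo}). By Lemma \ref{lem-small}, it suffices to compute $\delta([Z])$.

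Apply Lemma \ref{lem-quot} to the functor $\Lambda(-)^\chi$. It shows that $f^*$ embeds $\Lambda(Z)^\chi$ in $\OO\alpha$, with image containing $m\alpha$. So $\Lambda(Z)^\chi=\OO u$, where $f^*u=\theta\alpha$ for some $\theta\in\OO$ with
\[
0\leq v(\theta)\leq v(m).
\]
Poincar\'e duality identifies $(\Lambda(Z)^\vee)^{\chi^{-1}}$ with $\Lambda(Z)^{\bar\chi}=\OO\bar u$. Hence $\delta([Z])=v(\langle u,\bar u\rangle)$. The maps $f^*$ and $f_*$ are adjoint and commute with conjugation, so
\[
m\langle u,\bar u\rangle=\langle f_*f^*u,\bar u\rangle=\langle f^*u,f^*\bar u\rangle=\theta\bar\theta\,\langle\alpha,\bar\alpha\rangle .
\]
We obtain $\delta([Z])=2v(\theta)-v(m)$.

If $\lambda\neq(\ell)$, then $v(m)=0$, so $v(\theta)=0$ and $\delta([Z])=0$. If $\lambda=(\ell)$, then $v(m)=1$. Since $\delta([Z])\geq 0$, this forces $v(\theta)=1$ and $\delta([Z])=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
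By (\ref{adams}), $\psi^\ell([S])$ is the sum of $\ell[S^{(\ell)}]$ and an integral combination of the products $\prod_i[S^{(\lambda_i)}]$ over the partitions $\lambda\neq(\ell)$ of $\ell$. Thus $\delta(\psi^\ell([E]^2))=\ell$.

On the other hand, $\psi^\ell([E])^2$ is an integral combination of classes of products of symmetric products of $E$, of total dimension $2\ell$. For $j\geq 1$, the variety $E^{(j)}$ is a projective bundle over $E$. So each of these products is birational to some $E^r\times\mathbb{P}^{2\ell-r}$. For $r=2\ell$ we have seen that $\delta$ is zero. For $r<2\ell$, all Frobenius eigenvalues on $H^{2\ell}$ are of the form $\pi^i\bar\pi^j$ with $j>0$, so $\Lambda^\chi=0$ and $\delta$ is again zero. Therefore
\[
\delta\bigl(\psi^\ell([E]^2)-\psi^\ell([E])^2\bigr)=\ell .
\]
No nonzero multiple of this element lies in $\MM_k^{<0}$, so it has infinite order in $\Mh_k$.
\end{proof}

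\begin{proof}[Proof of Theorem \ref{main1}]
The elements of Theorem \ref{main2} come from $K_0(\Var_k)$ and have infinite order in $\Mh_k$. They therefore have infinite order in every ring of (\ref{rings}). By (\ref{identities}), they vanish in every $\lambda$-ring quotient.
\end{proof}

\section{Appendix: The motivic Euler characteristic with local coefficients}

We collect here the properties of $\mu_\ell$ used above. They are consequences of known results. Let $k$ be a perfect field and $\ell\neq\operatorname{char}k$. The Grothendieck group of Chow motives is taken with respect to direct sums.

\begin{prop}\label{prop-measure}
There is a ring homomorphism $\mu_\ell:\MM_k\to K_0(\Chow(k,\Zl))$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu_\ell([Z]\LL^{-i})=[h(Z)(i)]$ for $Z$ smooth projective.
\item[(b)] If $\dim X\leq d$, then $\mu_\ell([X])$ is an integral combination of classes of direct summands of motives $h(Z)$, with $Z$ smooth projective of dimension $\leq d$.
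\item[(c)] Let a finite group $W$ act freely on a smooth equidimensional quasi-projective variety $U$. If $A$ and $B$ are finite $W$-sets with $\Zl[A]\simeq\Zl[B]$, then $\mu_\ell([(A\times U)/W])=\mu_\ell([(B\times U)/W])$.
\end{enumerate}
\end{prop}

In characteristic zero, (a) determines $\mu_\ell$. In particular, $\mu_\ell$ then commutes with field extensions.

\begin{proof}
Let $DM=DM_{gm}(k,\Zl)$. We use the following results of Voevodsky \cite{Vo}, extended to positive characteristic by Kelly \cite{Ke}. Every variety $X$ has a motive with compact support $M^c(X)\in DM$. These motives satisfy localization and the K\"unneth formula, and they have proper push-forwards and flat pull-backs. For $X$ smooth of pure dimension $d$ one has
\begin{equation}\label{duality}
M^c(X)\simeq M(X)^\vee(d)[2d].
\end{equation}
The opposite category of $\Chow(k,\Zl)$ embeds fully in $DM$, and there are no morphisms of positive degree between its objects. We also use Bondarko's theorem (\cite[\S\S 4.3, 5.2, 5.3]{Bo1}, \cite{Bo2}): if $\mathcal{A}$ is a full additive subcategory of Chow motives closed under direct summands, and $\langle\mathcal{A}\rangle$ is the thick subcategory of $DM$ that it generates, then $K_0(\mathcal{A})\to K_0(\langle\mathcal{A}\rangle)$ is an isomorphism.

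Let $\mathcal{A}_d$ consist of the direct summands of motives of smooth projective varieties of dimension $\leq d$. We claim that $M^c(X)\in\langle\mathcal{A}_d\rangle$ if $\dim X\leq d$. By localization and induction on $d$, we may assume that $X$ is integral, and we may shrink it. By Hironaka's theorem, or by Gabber's theorem on alterations (\cite[Exp.~X]{ILO}), we may then assume that $X$ has a finite flat cover of degree prime to $\ell$ by a dense open subset $X'$ of a smooth projective variety. Now $M^c(X)$ is a direct summand of $M^c(X')$, and $M^c(X')\in\langle\mathcal{A}_d\rangle$ by localization and induction. This proves the claim.

Bondarko's theorem now turns $[X]\mapsto[M^c(X)]$ into a ring homomorphism with properties (a) and (b). In characteristic $p$ we must also check the relation given by a surjective radicial morphism. After stratifying, we may assume that the morphism is finite, flat and purely inseparable, between smooth connected varieties. Its graph and the transpose of its graph are then inverse finite correspondences up to a power of $p$. Since $p$ is invertible in $\Zl$, the relation follows from (\ref{duality}).

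For (c), a $W$-linear map $\Zl[A]\to\Zl[B]$ is the same as a $W$-invariant function $A\times B\to\Zl$. Such a function defines a cycle on
\[
(A\times B\times U)/W=\bigl((A\times U)/W\bigr)\times_{U/W}\bigl((B\times U)/W\bigr),
\]
hence a finite correspondence from $(A\times U)/W$ to $(B\times U)/W$. Composition of these correspondences is multiplication of matrices, as one checks after the \'etale base change $U\to U/W$. So an isomorphism of permutation lattices gives $M((A\times U)/W)\simeq M((B\times U)/W)$, and we conclude by (\ref{duality}).
\end{proof}

\end{document}
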